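\documentclass[12pt]{article}
\usepackage{amsmath,slashed}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
\begin{large}
\textbf{Lepton number violation in neutrino beams:
reactions of order $G_F^2$ and a kinematical lower bound on their rate}
\end{large}

\vspace{1.5cm}

{\bf ABSTRACT}
\end{center}

The rate at which a beam of light Majorana neutrinos initiates lepton
number violating reactions is obtained in closed form, to leading order
in the neutrino masses, for any standard semileptonic source and target.
Without polarization it is a sum of three non-negative terms. One term
is purely kinematical. It gives an optimal lower bound which further
lepton number violating interactions cannot cancel, and whose average
over the beam does not decrease with energy. The reaction
$\nu_\mu e^-\to\pi^-\pi^0$, previously estimated at order $G_F^4$, is
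shown to occur at order $G_F^2$. Its cross section is fixed by $\tau$
decay data and exceeds the earlier estimate by 13 to 18 orders of
magnitude at energies from 100 GeV to the $\rho$ peak. The rates remain
far too small for foreseeable experiments.

\newpage

Oscillation experiments have now measured both neutrino mass splittings
and all three mixing angles \cite{nufit}, yet Dirac and Majorana
neutrinos fit their data equally well. Neutrinoless double beta decay
sees only the $ee$ element of the Majorana mass matrix, and its amplitude
can be cancelled by phases or by other operators. Lim, Takasugi and
Yoshimura (LTY) \cite{lty} therefore surveyed reactions that see the
other elements. From dimension 9 operators they obtained cross sections
of order $G_F^4|m_{\alpha\beta}|^2$, and they proposed that any larger
rate be read as evidence for lepton number violation beyond the neutrino
mass. Related rates are collected in \cite{abh}.

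One reaction on their list, $\nu_\mu e^-\to\pi^-\pi^0$, has a neutrino
in the initial state. The mass can then act on the incoming line, and a
single weak vertex suffices. This is the mechanism of
neutrino-antineutrino oscillation \cite{old}. Its probability is usually
written as $|K|^2|m_{\alpha\beta}|^2/E^2$, where $E$ is the beam energy
and the kinematical factor $K$ is left undetermined \cite{gkm,xing}.

The closest earlier calculation is that of Langacker and Wang \cite{lw}.
They added wrong helicity emission and wrong helicity absorption in two
cases, a forward pion beam on a parton target and a low energy beam.
Their pion result already does not fall like $1/E^2$. Delepine and
collaborators \cite{del} kept the spin correlation between the two
vertices for a pion source and a nucleon target, and similar correlations
are known for heavy neutrinos \cite{hnl}. That a boost of the parent can
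change the neutrino helicity is an old observation \cite{kayser}. Ochman,
Szafron and Zra{\l}ek \cite{osz} computed the corresponding Wigner
rotation and found it negligible for ordinary oscillations. For lepton
number violation, as we shall see, it is of the same order as the signal.

Here we determine $K$ for all sources and targets at once, prove a lower
bound that needs no dynamical input, and compute the reactions on
electrons. To our knowledge these three results are new. The reactions
covered include
\begin{eqnarray}
&&(\alpha\beta);\hspace{1cm}
\nu_\alpha+A\to\ell_\beta^++X\;,\label{rA}\\
&&(\alpha e);\hspace{1cm}
\nu_\alpha+e^-\to\mbox{hadrons}\;,\label{rh}\\
&&(\mu e);\hspace{1cm}
\nu_\mu+e^-\to\pi^-+\pi^0\;,\label{rpp}\\
&&(\mu e);\hspace{1cm}
\nu_\mu+e^-\to\pi^-\;,\label{rp}
\end{eqnarray}
where the label shows the mass matrix element involved.

Let the target be at rest at a distance $L$ from the source, and let $k$
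be the neutrino momentum, with $k^0=E$. We write the number of events per
target particle as
\begin{equation}
N=\Phi\,\bar\sigma\,R_{\alpha\beta}\;.\label{defR}
\end{equation}
Here $\Phi$ is the time-integrated flux that the source would deliver if
$\nu_\alpha$ were massless, and $\bar\sigma$ is the standard cross
section for a massless $\bar\nu_\beta$ to make the same final state.
The masses enter through
\begin{equation}
m_{\alpha\beta}=\sum_iU_{\alpha i}U_{\beta i}\,m_i\,e^{i\phi_i}\;,
\qquad \phi_i=\frac{m_i^2L}{2E}\;,\label{meff}
\end{equation}
which is the mass matrix element of \cite{lty} at short distance. For an
antineutrino beam the sign of $\phi_i$ is reversed.

We use the standard description of propagation over a macroscopic
distance \cite{gs}. The amplitude is a sum, over mass eigenstates and
their spins, of on-shell emission and absorption amplitudes multiplied by
$e^{-i\phi_i}$. Apart from these phases we keep the leading nonvanishing
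order in $m_i$. Each end is treated to first order in $G_F$ and involves
no second neutrino. No expansion is needed in the strong or
electromagnetic interaction.

Our first result is
\begin{equation}
R_{\alpha\beta}=|m_{\alpha\beta}|^2\,
\frac{a\cdot b}{2\,(a\cdot k)(b\cdot k)}\;,\label{master}
\end{equation}
where $a$ depends only on the source and $b$ only on the target. Both are
future directed four-vectors, timelike or null, and both are calculable
with massless neutrinos.

To derive it, note that the source and the target vertex contain the
same neutrino field $\bar\nu_L$. With all other particles replaced by
their matrix elements, the vertices are
$\sum_iU^*_{\alpha i}\,\bar\nu_{iL}\xi$ and
$\sum_iU^*_{\beta i}\,\bar\nu_{iL}\eta$. The spinors $\xi$ and $\eta$ are
right-handed, and we regard them as two-component objects. Define
\begin{equation}
a^\mu=\sum\xi^\dagger\sigma^\mu\xi\;,\qquad
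b^\mu=\sum\eta^\dagger\sigma^\mu\eta\;,\qquad
\sigma^\mu=(1,\vec\sigma)\;.\label{ab}
\end{equation}
The sums run over the accepted final states and average over the initial
spins. Each term is a future directed null vector, so $a^2\ge0$ and
$b^2\ge0$.

Let $B_i=\sqrt{k_\mu\sigma^\mu}$ with $k^2=m_i^2$, so that
$\det B_i=m_i$. The left-handed parts of the Majorana wave functions $u$
and $v$ are $B_i\chi_s$ and $B_i\epsilon\chi_s^*$, where
$\epsilon=-i\sigma_2$ and the $\chi_s$ are orthonormal. The emission
amplitude is thus $\chi_s^\dagger B_i\xi$ and the absorption amplitude is
$\eta^TB_i^T\epsilon\chi_s$. The spin sum gives
\begin{equation}
\eta^TB_i^T\epsilon B_i\,\xi=m_i\,\eta^T\epsilon\,\xi\;,
\end{equation}
and the sum over $i$ gives $m_{\alpha\beta}^*\,\eta^T\epsilon\,\xi$. For a
single configuration,
$\xi\xi^\dagger=\frac12(a^0+\vec a\cdot\vec\sigma)$, and likewise for
$\eta$. Hence
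\begin{equation}
|\eta^T\epsilon\,\xi|^2=|\xi|^2|\eta|^2-|\xi^\dagger\eta|^2
=\tfrac12\,a\cdot b\;,
\end{equation}
and by linearity this also holds after the sums in (\ref{ab}).

It remains to fix the normalization. For a massless neutrino the squared
emission and absorption amplitudes are $a\cdot k$ and $b\cdot k$. In an
ordinary event the squared amplitude of the whole process is the product
of two such factors, because $k_\mu\sigma^\mu$ has rank one, and the
number of events is flux times cross section. The propagation and phase
space factors are the same in our case. So $R_{\alpha\beta}$ is
$\frac12|m_{\alpha\beta}|^2a\cdot b$ divided by
$(a\cdot k)(b\cdot k)$, which is (\ref{master}).

The formula separates neatly in what we call the \emph{symmetric case}.
This means that the decaying parent and the target are unpolarized, and
that the event selection at each end is invariant under rotations about
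the neutrino direction in the rest frame of that end. Inclusive
selections have this property. Let $u$ and $w$ be the four-velocities of
parent and target. Write $\gamma=u\cdot w=(1-v^2)^{-1/2}$, let
$E_*=u\cdot k$ be the neutrino energy in the parent frame, and let
$\theta$ be the laboratory angle between parent and neutrino. Then
\begin{equation}
R_{\alpha\beta}=\frac{|m_{\alpha\beta}|^2}{4}
\left(\frac{r_S}{E_*^2}+\frac{r_T}{E^2}+\Delta^2\right),
\qquad \Delta=\frac{\gamma v\sin\theta}{E_*}\;,\label{three}
\end{equation}
where $r_S=a^2E_*^2/(a\cdot k)^2$ and $r_T=b^2E^2/(b\cdot k)^2$ are
non-negative.

Indeed, put $\hat a=a/(a\cdot k)$ and $\hat b=b/(b\cdot k)$, and use
$2\hat a\cdot\hat b=\hat a^2+\hat b^2-(\hat a-\hat b)^2$. By the assumed
symmetry, $\hat a-u/E_*$ and $\hat b-w/E$ are multiples of $k$. The
vector $k$ is null and orthogonal to $u/E_*-w/E$. Therefore
\begin{equation}
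-(\hat a-\hat b)^2=-\left(\frac{u}{E_*}-\frac{w}{E}\right)^2
=\frac{2\gamma}{EE_*}-\frac1{E_*^2}-\frac1{E^2}=\Delta^2\;,\label{delta}
\end{equation}
where the last step uses $E_*=\gamma E(1-v\cos\theta)$. In terms of the
emission angle $\theta_*$ in the parent frame,
$\Delta=v\sin\theta_*/[E_*(1+v\cos\theta_*)]$, which tends to
$\tan(\theta_*/2)/E_*$ as $\gamma\to\infty$. The first two terms of
(\ref{three}) are of the kind considered in \cite{lw}. The third vanishes
in both cases treated there.

We now evaluate $a$ for the common sources. For a charged current vertex
$\xi=\slashed h P_L\psi$, where $\psi$ is the spinor of a charged lepton
of momentum $l$ and $h$ is the hadronic matrix element including the
coupling. Suppose that $H^{\mu\nu}=\sum h^\mu h^{*\nu}$ is symmetric. The
sum over the lepton spin is then
\begin{equation}
{\rm Tr}\,[\gamma^\mu\slashed hP_L\slashed l\,\slashed h^*]
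\;\longrightarrow\;4H^{\mu\nu}l_\nu-2H^\nu{}_\nu\,l^\mu\;.\label{trace}
\end{equation}
For a pseudoscalar meson of momentum $p$ and mass $M$ decaying to
$\ell^+\nu$, we have $h\propto p$ and $l=p-k$. Thus
\begin{equation}
a\propto m_\ell^2\,p+M^2k\;,\qquad r_S=\frac{M^2}{m_\ell^2}\;,\qquad
E_*=\frac{M^2-m_\ell^2}{2M}\;.\label{meson}
\end{equation}
For $\pi^+\to\mu^+\nu$ this gives
$r_S/4E_*^2=4.9\times10^{-16}\,{\rm eV}^{-2}$, as expected from the known
polarization in this decay \cite{shrock}. It agrees with the forward
value $5\times10^{-16}\,{\rm eV}^{-2}$ of \cite{lw}. For
$\tau^-\to\pi^-\nu$, Eq.~(\ref{trace}) gives
$a\propto m_\tau^2p_\tau-(m_\tau^2+m_\pi^2)k$, so that
$r_S=m_\pi^4/m_\tau^4$. For this source almost the whole effect of the
beam is in the $\Delta^2$ term.

In an allowed nuclear transition without recoil, $\xi$ and $\eta$ do not
depend on the neutrino direction. After the sums over spins and electron
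directions, $a\propto u$ and $b\propto w$. Then $r_S=r_T=1$, and
\begin{equation}
R_{\alpha\beta}=\frac{\gamma\,|m_{\alpha\beta}|^2}{2EE_*}
\ge\frac{|m_{\alpha\beta}|^2}{4E_*^2}\;.
\end{equation}
For $\gamma=1$ this is the value $|m_{\alpha\beta}|^2/2E^2$ of \cite{lw}.
Accelerating the source can raise $E$ above a detection threshold while
leaving $R$ of the same order. Tritium nuclei ($E_*\le18.6$ keV) at
$\gamma=300$ give energies up to 11 MeV, with
$R>7\times10^{-10}(|m_{ee}|/{\rm eV})^2$. This is $10^5$ times
$|m_{ee}|^2/2E^2$ at 10 MeV.

We turn to the reactions (\ref{rh})--(\ref{rp}), for which the source may
be arbitrary, even polarized. The electron is taken free and at rest,
with momentum $q$. Put $Q=q+k$ and $s=Q^2$. For any set of nonstrange
hadronic channels $X$, the current $J^\mu=\bar d\gamma^\mu(1-\gamma_5)u$
defines spectral functions of spin 1 and spin 0,
\begin{equation}
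\sum_X(2\pi)^4\delta^4(Q-p_X)\langle X|J^\mu|0\rangle
\langle X|J^\nu|0\rangle^*
=\frac1\pi\left[(Q^\mu Q^\nu-sg^{\mu\nu})\rho_1+Q^\mu Q^\nu\rho_0\right].
\label{spec}
\end{equation}
Below $m_\tau^2$ they are measured in $\tau$ decay \cite{tau}. With
$h=\sqrt2G_FV_{ud}^*\langle X|J|0\rangle$, a factor $1/2$ for the
electron spin, and $2Q\cdot q=s+m_e^2$, Eq.~(\ref{trace}) gives
\begin{equation}
b=\frac{2G_F^2|V_{ud}|^2}{\pi}\left\{
\left[(2s+m_e^2)\rho_1+m_e^2\rho_0\right]q
+(s+m_e^2)(\rho_1+\rho_0)\,k\right\}.\label{be}
\end{equation}
The antineutrino cross section is $\bar\sigma=b\cdot k/(4q\cdot k)$. For
spin 1 it reduces to $G_F^2|V_{ud}|^2s\rho_1/\pi$, the standard process
studied in \cite{nubare}. The lepton number violating cross section is
$\sigma=\bar\sigma R=|m_{\alpha e}|^2\,\hat a\cdot b/(8q\cdot k)$. Up to
relative corrections of order $m_e^2/s$ we obtain
\begin{equation}
\sigma=\frac{G_F^2|V_{ud}|^2|m_{\alpha e}|^2}{2\pi}
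\left[(1+2\kappa s)\,\rho_1(s)+(1+\kappa m_e^2)\,\rho_0(s)\right].
\label{incl}
\end{equation}
All dependence on the source is contained in
\begin{equation}
\kappa=\frac{\hat a\cdot q}{2q\cdot k}=\frac{a^0}{2E\,a\cdot k}>0\;.
\end{equation}
Setting $\kappa=0$ in (\ref{incl}) therefore gives a lower bound valid
for every source. For mesons of laboratory energy $\mathcal E$,
Eq.~(\ref{meson}) yields
\begin{equation}
\kappa=\frac1{M^2-m_\ell^2}
\left(\frac{\mathcal E}{E}+\frac{M^2}{m_\ell^2}\right)
\ge\frac{M^4}{m_\ell^2(M^2-m_\ell^2)^2}\;,\label{kappa}
\end{equation}
since $E\le\mathcal E(1-m_\ell^2/M^2)$. The bound is reached by forward
emission from fast mesons. It equals $491\,{\rm GeV}^{-2}$ for
$\pi\to\mu\nu$.

For two pions in the isospin limit,
$\langle\pi^-\pi^0|J|0\rangle=\sqrt2F(s)\,d$, where $d=p_--p_0$ and $F$
is the pion form factor. Let $\beta_\pi=(1-4m_\pi^2/s)^{1/2}$. The phase
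space is $\beta_\pi/8\pi$, and the angular average of $d^\mu d^\nu$ is
$\beta_\pi^2(Q^\mu Q^\nu-sg^{\mu\nu})/3$. Hence
$\rho_1=\beta_\pi^3|F|^2/12$ and $\rho_0=0$, so that
\begin{equation}
\sigma(\nu_\mu e^-\to\pi^-\pi^0)=
\frac{G_F^2|V_{ud}|^2|m_{\mu e}|^2}{24\pi}\,
\beta_\pi^3|F(s)|^2\,(1+2\kappa s)\;.\label{pipi}
\end{equation}
The result of \cite{lty} is
$\sigma_{\rm LTY}=G_F^4f_\pi^4|m_{\mu e}|^2\beta_\pi/8\pi$, with
$f_\pi=90$ MeV. The ratio is
\begin{equation}
\frac{\sigma}{\sigma_{\rm LTY}}
=\frac{|V_{ud}|^2\beta_\pi^2|F|^2}{3G_F^2f_\pi^4}\,(1+2\kappa s)
=3.5\times10^{13}\,\beta_\pi^2|F|^2\,(1+2\kappa s)\;.
\end{equation}
Using rounded values of $|F|^2$ from $\tau$ decay, we find the following
cross sections, in units of ${\rm cm}^2\,(|m_{\mu e}|/{\rm eV})^2$:
\begin{center}
\begin{tabular}{ccccc}
$E$ & $|F|^2$ & LTY & any source, at least & forward $\pi\to\mu\nu$\\
\hline
100 GeV & 1.5 & $1.0\times10^{-71}$ & $1.3\times10^{-58}$ &
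$1.4\times10^{-56}$\\
590 GeV & 40 & $1.8\times10^{-71}$ & $2.2\times10^{-56}$ &
$1.3\times10^{-53}$
\end{tabular}
\end{center}
The dimension 9 operator is present, but it is a negligible correction.
A rate above $\sigma_{\rm LTY}$ would thus not indicate new interactions.
The proper reference value is (\ref{pipi}).

The angular distribution is also fixed. Let $\vartheta$ be the angle
between the $\pi^-$ and the neutrino in the two-pion rest frame, and
neglect $m_e$. By (\ref{trace}), $b\propto2(d\cdot q)d-d^2q$, whose
azimuthal average is proportional to
$q\sin^2\vartheta+k\cos^2\vartheta$. Contracting with $\hat a$ gives
\begin{equation}
\frac{d\sigma}{d\cos\vartheta}\propto
\cos^2\vartheta+\kappa s\,\sin^2\vartheta\;.
\end{equation}
The first term is independent of the source. It survives at
$\vartheta=0$ and $\pi$, where the $\bar\nu_e$ background, proportional
to $\sin^2\vartheta$, vanishes.

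For the single pion reaction (\ref{rp}), at $E=19$ GeV, we have
$\rho_0=4\pi^2f_\pi^2\delta(s-m_\pi^2)$ and
\begin{equation}
\sigma(\nu_\mu e^-\to\pi^-)=2\pi G_F^2|V_{ud}|^2f_\pi^2|m_{\mu e}|^2
(1+\kappa m_e^2)\,\delta(s-m_\pi^2)\;.
\end{equation}
The antineutrino reaction is helicity suppressed and this one is not, so
here $R_{\mu e}=|m_{\mu e}|^2(m_e^{-2}+\kappa)$.

We next show that the last term of (\ref{three}) gives a lower bound far
beyond the $V-A$ theory. Let $S^f_{i\lambda}$ be the amplitude to emit
$\nu_i$ with helicity $\lambda$ in the parent frame. Let
$T^g_{i\lambda'}$ be the amplitude to absorb it with helicity $\lambda'$
in the laboratory. The labels $f$ and $g$ describe all other particles,
including the initial spins. We assume Lorentz invariance, the symmetric
case, and the standard flavor structure for the two ordinary amplitudes,
\begin{equation}
S^f_{i-}=U^*_{\alpha i}S^f\;,\qquad T^g_{i+}=U^*_{\beta i}T^g\;,
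\label{flav}
\end{equation}
at zeroth order in the masses. These amplitudes define $\Phi$ and
$\bar\sigma$. The amplitudes $S^f_{i+}$ and $T^g_{i-}$ are left
\emph{arbitrary}. They are the ones to which new lepton number violating
operators contribute at zeroth order in $m_i$. The claim is that
\begin{equation}
R_{\alpha\beta}\ge\frac{|m_{\alpha\beta}|^2}{4}\,\Delta^2
=|m_{\alpha\beta}|^2\,\frac{\gamma^2v^2\sin^2\theta}{4E_*^2}\;,
\label{floor}
\end{equation}
and that the factor $1/4$ cannot be increased.

To prove this, go to the rest frame of $\nu_i$. There the two helicities
are spin components along $-\vec u$ and $-\vec w$. Evaluating
$u\cdot w=\gamma$ in this frame gives the angle $\omega_i$ between the
two axes,
\begin{equation}
\cos\omega_i=\frac{EE_*-\gamma m_i^2}
{\sqrt{(E^2-m_i^2)(E_*^2-m_i^2)}}
=1-\frac12m_i^2\Delta^2+O(m_i^4)\;,
\end{equation}
where we used (\ref{delta}). Thus $\omega_i=m_i\Delta$ at leading order.
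The rotation is about the normal to the plane of the parent and neutrino
momenta, in the same sense for all $i$. The full amplitude is the sum of
the four terms
\begin{equation}
\mathcal A^{fg}_{\lambda'\lambda}=\sum_ie^{-i\phi_i}\,T^g_{i\lambda'}\,
d^{1/2}_{\lambda'\lambda}(\omega_i)\,S^f_{i\lambda}\;.\label{four}
\end{equation}

Consider a rotation by $\varphi$ about the neutrino direction in the
parent frame. It multiplies $\sum_fS^f_{i+}S^{f*}_{j-}$ by
$e^{\pm i\varphi}$, while by symmetry it leaves this sum unchanged. The
sum therefore vanishes for all $i$ and $j$. The same argument in the
laboratory gives $\sum_gT^g_{i+}T^{g*}_{j-}=0$. Any two different terms
in (\ref{four}) differ in $\lambda$ or in $\lambda'$, so they do not
interfere after the sums over $f$ and $g$. Consequently
\begin{eqnarray}
\sum_{f,g}\Big|\sum_{\lambda',\lambda}
\mathcal A^{fg}_{\lambda'\lambda}\Big|^2
&=&\sum_{f,g}\sum_{\lambda',\lambda}|\mathcal A^{fg}_{\lambda'\lambda}|^2
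\;\ge\;\sum_{f,g}|\mathcal A^{fg}_{+-}|^2\nonumber\\
&=&\sum_f|S^f|^2\sum_g|T^g|^2\,
\Big|\sum_iU^*_{\alpha i}U^*_{\beta i}e^{-i\phi_i}
\sin\frac{\omega_i}{2}\Big|^2.
\end{eqnarray}
The last factor is $|m_{\alpha\beta}|^2\Delta^2/4$ at leading order,
which proves (\ref{floor}). This also rederives the third term of
(\ref{three}) without spinor algebra.

For optimality, take $\tau\to\pi\nu$ as the source and the reaction
(\ref{rh}) with spin 1 hadrons. Equation (\ref{be}) then gives
$r_T/E^2=2/s$. By (\ref{three}), the two sides of (\ref{floor}) have the
ratio
\begin{equation}
1+\frac{m_\pi^4/m_\tau^4+2E_*^2/s}{(E_*\Delta)^2}\;.
\end{equation}
This tends to 1 as $m_\pi/m_\tau\to0$ and $s/E_*^2\to\infty$ at fixed
$\theta_*\ne0$. The symmetry assumption cannot be dropped either, since
(\ref{master}) vanishes when $a$ and $b$ are the same null vector.

The bound is zero exactly on the beam axis, but not for the beam as a
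whole. Let $\gamma=\cosh y$, with $\gamma\ll E_*/m_i$. An unpolarized
parent decays isotropically, so $E$ is uniform on
$[E_*e^{-y},E_*e^{y}]$. The mean of $E$ is $E_*\cosh y$, and the mean of
$1/E$ is $y/(E_*\sinh y)$. Consider an idealized detector that intercepts
the whole beam and has $\bar\sigma\propto E$, as in deep inelastic
scattering. Weighting (\ref{delta}) by $E$, we get
\begin{equation}
\langle\Delta^2\rangle=\frac1{E_*^2}
\left(1-\frac{2y}{\sinh2y}\right).\label{avg}
\end{equation}
This \emph{increases} with the parent energy and tends to $1/E_*^2$. A
fixed threshold $E_{\rm th}$ does not affect the limit, because
$E\Delta^2\le2\gamma/E_*$ and so energies below it contribute a fraction
at most of order $E_{\rm th}/\gamma E_*$. For fast pions with standard
interactions, at short distance,
\begin{equation}
\langle R_{\mu\beta}\rangle\simeq
\frac{1+r_S}{4E_*^2}\,|m_{\mu\beta}|^2
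=7.7\times10^{-16}\left(\frac{|m_{\mu\beta}|}{\rm eV}\right)^2,
\end{equation}
plus the non-negative target term. This is 57\% above the forward value.
At $E=1$ TeV it is nearly $10^9$ times $|m_{\mu\beta}|^2/E^2$.

Oscillation data turn the bound into an absolute number. Unitarity gives
the familiar relation \cite{lty,xing}
\begin{equation}
\sum_\beta|m_{\alpha\beta}|^2=\sum_i|U_{\alpha i}|^2m_i^2\;,
\label{sum}
\end{equation}
which is independent of $L$ and of the Majorana phases. For $\alpha=\mu$
the right side is at least $|U_{\mu3}|^2|\Delta m_{31}^2|$ in the normal
ordering, and at least $(1-|U_{\mu3}|^2)|\Delta m_{31}^2|$ in the
inverted ordering. A quasi-degenerate spectrum only increases it. With
$0.4\le|U_{\mu3}|^2\le0.6$ and
$|\Delta m^2_{31}|\ge2.3\times10^{-3}\,{\rm eV}^2$ \cite{nufit}, it is at
least $9.2\times10^{-4}\,{\rm eV}^2$ in all cases. Take a pion beam,
$E_*=29.8$ MeV, energetic enough that $\bar\sigma\propto E$ for all three
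flavors. Equations (\ref{floor}), (\ref{avg}) and (\ref{sum}) give
\begin{equation}
\sum_{\beta=e,\mu,\tau}\langle R_{\mu\beta}\rangle>2.5\times10^{-19}\;.
\label{nolose}
\end{equation}
For three Majorana neutrinos this holds whatever the ordering, the
lightest mass, the phases, the distance, and the amplitudes $S_{i+}$ and
$T_{i-}$.

It also holds in matter, provided that the propagation is unitary and
conserves the laboratory helicity, as for coherent forward scattering in
an unpolarized medium at rest. In (\ref{four}) the phases are then
replaced by a unitary matrix for each $\lambda'$. The terms still do not
interfere, and this matrix drops out of the sum over $\beta$.

A few remarks concern reactions and issues left aside. The processes of
\cite{lty} with no incoming neutrino are not affected by our analysis.
The trimuon reaction $\nu_\mu N\to\mu^-\mu^+\mu^+X$ \cite{frz} is
affected. An antineutrino can produce this final state by radiating a
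muon pair, so (\ref{defR}) gives a cross section of order
$\alpha^2G_F^2|m_{\mu\mu}|^2$, in addition to the known term of order
$G_F^4$. Muon decay lies outside our derivation because it contains a
second neutrino. It is in any case a poor source for (\ref{rpp}), since
the $\bar\nu_e$ from $\mu^-$ decay gives the same final state.

None of these rates is within experimental reach. For
$|m_{\mu e}|=0.01$ eV, $10^{20}$ forward neutrinos from pion decay at the
$\rho$ peak, crossing $10^{27}$ electrons per ${\rm cm}^2$, give about
$10^{-10}$ events. The antineutrino contamination of any real beam is
also far above (\ref{nolose}).

What the calculation does settle is the prediction of the Majorana mass
for neutrino beams, and the test proposed in \cite{lty} becomes
two-sided. A rate above (\ref{master}) would require a further source of
lepton number violation. Under the stated assumptions, a rate below
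(\ref{nolose}) would exclude three Majorana neutrinos, which a null
result in double beta decay cannot do in general.

\begin{thebibliography}{99}
\bibitem{nufit} I. Esteban et al., JHEP 12 (2024) 216, arXiv:2410.05380.
\bibitem{lty} C.S. Lim, E. Takasugi and M. Yoshimura, hep-ph/0411139.
\bibitem{abh} A. Atre, V. Barger and T. Han, hep-ph/0502163.
\bibitem{old} J.N. Bahcall and H. Primakoff, Phys. Rev. D 18 (1978) 3463;
J. Schechter and J.W.F. Valle, Phys. Rev. D 23 (1981) 1666;
L.F. Li and F. Wilczek, Phys. Rev. D 25 (1982) 143.
\bibitem{gkm} A. de Gouv\^ea, B. Kayser and R.N. Mohapatra,
hep-ph/0211394.
\bibitem{xing} Z.Z. Xing, arXiv:1301.7654;
Z.Z. Xing and Y.L. Zhou, arXiv:1305.5718.
\bibitem{lw} P. Langacker and J. Wang, Phys. Rev. D 58 (1998) 093004,
hep-ph/9802383.
\bibitem{del} D. Delepine, V. Gonz\'alez Mac\'{\i}as, S. Khalil and
G. L\'opez Castro, arXiv:0908.2158;
D. Delepine and A. Yebra, arXiv:2603.12242.
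\bibitem{hnl} J.-M. Levy, arXiv:1805.06419;
J.-L. Tastet and I. Timiryasov, arXiv:1912.05520.
\bibitem{kayser} B. Kayser, F. Gibrat-Debu and F. Perrier,
{\it The Physics of Massive Neutrinos} (World Scientific, 1989);
B. Kayser, hep-ph/0211134.
\bibitem{osz} M. Ochman, R. Szafron and M. Zra{\l}ek, arXiv:0707.4089.
\bibitem{gs} W. Grimus and P. Stockinger, Phys. Rev. D 54 (1996) 3414;
for the Majorana case see also P.D. Bolton and F.F. Deppisch,
arXiv:1903.06557.
\bibitem{shrock} R.E. Shrock, Phys. Rev. D 24 (1981) 1232.
\bibitem{tau} S. Schael et al. (ALEPH), Phys. Rept. 421 (2005) 191;
M. Fujikawa et al. (Belle), Phys. Rev. D 78 (2008) 072006.
\bibitem{nubare} P. Lichard, hep-ph/9702345;
V. Brdar, A. de Gouv\^ea, P.A.N. Machado and R. Plestid,
arXiv:2112.03283.
\bibitem{frz} M. Flanz, W. Rodejohann and K. Zuber, hep-ph/9907203.
\end{thebibliography}

\end{document}
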